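# One new generator suffices: fully irreducible extensions of partial automorphisms of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chong and Wise embedded every partial ascending HNN extension $H$ of a free group of rank $n$ in an ascending HNN extension of a free group of rank $n+2$, hyperbolic relative to $H$. We show that rank $n+1$ suffices, which is optimal. In this rank the monodromy can be taken to be an automorphism whenever both edge groups are free factors, and it acquires no new periodic proper free factors. We also make $H$ a retract. As a consequence we answer a question of Linton: every fully irreducible automorphism of a free group with finitely generated mapping torus extends to a fully irreducible automorphism of a free group of finite rank.

## 1. Introduction

Let $F$ be a free group of finite rank $n\ge 2$, let $A$ be a free factor of rank $n-k$ with $k\ge1$, and let $\varphi\colon A\to F$ be injective. The associated *partial ascending HNN extension* is
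$$H=\langle F,t\mid tat^{-1}=\varphi(a),\ a\in A\rangle .$$
An *extension of $\varphi$ with $e$ new generators* is an injective endomorphism $\Phi$ of $E=F*F_e$ that agrees with $\varphi$ on $A$. There is a natural homomorphism from $H$ to its mapping torus
$$G=\langle E,t\mid txt^{-1}=\Phi(x),\ x\in E\rangle .$$

A nontrivial subgroup $P\le F$ is *$\varphi$-periodic* if there are $p\geq 1$ and subgroups $P_0,\dots,P_{p-1}\le A$ such that $P_0$ is conjugate to $P$ and each $\varphi(P_j)$ is conjugate in $F$ into $P_{j+1}$, with indices mod $p$. For an endomorphism of a whole free group, this says that some positive power maps $P$ into a conjugate of $P$. A map is *fully irreducible* if no proper free factor is periodic. An automorphism is *atoroidal* if no positive power of it fixes a nontrivial conjugacy class.

### Previous results

Chong and Wise [CW] construct a non-surjective extension with two new generators such that $H$ embeds in $G$ and $G$ is hyperbolic relative to $H$. They also give a version that preserves full irreducibility. They conjectured that every finitely generated free-by-cyclic group embeds in a (finitely generated free)-by-cyclic group.

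Linton [L1, Theorem 1.2] proved that conjecture. His ambient group is hyperbolic relative to the given group and retracts onto it. He notes that his monodromy is never fully irreducible, and asks whether full irreducibility can be preserved [L1, Question 1.6].

### New results

Call an extension $\Phi$ *conservative* if

- **(a)** $H\to G$ is injective and $G$ is hyperbolic relative to $H$; and
- **(b)** every $\Phi$-periodic proper free factor of $E$ is conjugate to a $\varphi$-periodic free factor of $F$ contained in $A$.

**Theorem A.**

1. Every $\varphi$ has a conservative extension with one new generator. If $A\ne1$, it can be chosen so that $H$ is a retract of $G$.
2. If $\varphi(A)$ is a free factor of $F$, then $\varphi$ has a conservative extension with one new generator that is an automorphism.
3. If $\varphi(A)$ is a free factor of $F$, then $\varphi$ has a conservative extension with $k+1$ new generators that is an automorphism and for which $H$ is a retract of $G$.

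If $\varphi$ is fully irreducible, then so are all these extensions, and those in (2) and (3) are atoroidal.

The hypothesis on $\varphi(A)$ in (2) and (3) is necessary for an automorphism to exist. The number of new generators in (1) and (2) is optimal, and the condition $A\neq 1$ in (1) cannot be dropped (Proposition 6). The number $k+1$ in (3) is optimal when $n=k=2$; we do not claim that it is optimal in general.

The next theorem answers Linton's question.

**Theorem B.** Let $\psi$ be an automorphism of a free group $\mathbb F$ such that $\mathbb F\rtimes_\psi\mathbb Z$ is finitely generated. Suppose that $\psi$ is fully irreducible, in the sense that no finitely generated proper free factor is periodic. Then there are a free group $E$ of finite rank, a fully irreducible $\Phi\in\operatorname{Aut}(E)$ and an embedding $\iota\colon\mathbb F\to E$ with $\Phi\iota=\iota\psi$.

If $\mathbb F$ has infinite rank, we may also arrange that $\Phi$ is atoroidal and that $\mathbb F\rtimes_\psi\mathbb Z$ is a malnormal quasiconvex retract of the hyperbolic group $E\rtimes_\Phi\mathbb Z$.

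**Corollary C.** A finitely generated non-cyclic group embeds with infinite index in the mapping torus of a fully irreducible atoroidal automorphism of a finite rank free group if and only if it is free-by-$\mathbb Z$, hyperbolic and locally quasiconvex.

The "only if" direction is due to Linton [L2, §1.1], using a theorem of Mutanguha. The "if" direction is new.

One new generator also suffices for any finite number of maps at once.

**Theorem D.** Let $\varphi_\lambda\colon A_\lambda\to F$, for $1\le\lambda\le l$, be injective homomorphisms defined on proper free factors. They extend to injective endomorphisms $\Phi_\lambda$ of $E=F*\mathbb Z$, each satisfying (b), such that the multiple HNN extension $H$ of $F$ along the $\varphi_\lambda$ embeds in the multiple HNN extension $G$ of $E$ along the $\Phi_\lambda$, and $G$ is hyperbolic relative to $H$. Moreover, $\Phi_\lambda$ is an automorphism whenever $\varphi_\lambda(A_\lambda)$ is a free factor. If this holds for every $\lambda$, then $G=F_{n+1}\rtimes F_l$.

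### Method

The use of small cancellation relative to $H$, and the use of Whitehead's lemma in Section 4, come from [CW]. To obtain an automorphism, we build $\Phi$ from a chain of long transvections, arranged like a Feistel network, and keep the intermediate basis elements as auxiliary generators. The resulting presentation is small cancellation over $H$.

For (b), we count edges in the core graph of a free factor and prove that the counts satisfy a convexity inequality along the chain. These counts are instances of the *free volume* that Clay and Pettet [CP] used to construct fully irreducible automorphisms from Dehn twists.

### Standard facts

The intersection of a free factor with a subgroup $V$ is a free factor of $V$. In particular, nested free factors of the same finite rank are equal. Free factors are malnormal and closed under taking roots.

In a free group of finite rank at least two with a given basis, call an element *full* if its cyclic reduction, read cyclically, contains every reduced word of length two. By Whitehead's lemma [St, Theorem 2.4], a full element is *filling*: it lies in no proper free factor.

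We use Osin's definition of relative hyperbolicity, by a finite relative presentation with a linear relative isoperimetric inequality. A hyperbolic peripheral subgroup may be dropped from a peripheral structure [Os, Theorem 2.40]. In a finitely generated torsion-free relatively hyperbolic group, peripheral subgroups are malnormal and undistorted, and every $\mathbb Z^2$ subgroup is conjugate into one of them [Os].

## 2. Products of long powers

Let a torsion-free group $\Gamma$ act on a simplicial tree $T$, without inversions and with trivial edge stabilisers. Fix a vertex $o$. For a hyperbolic element $g$, write $\operatorname{ax}(g)$ for its axis and $\|g\|$ for its translation length.

- **(T1)** The stabiliser of an axis is infinite cyclic. Indeed, it is torsion-free and acts faithfully on that line.
- **(T2)** If $\operatorname{ax}(g)\cap\operatorname{ax}(h)$ has length greater than $\|g\|+\|h\|$, then the axes are equal. Indeed, after inverting $h$ if necessary, $gh$ and $hg$ agree on an edge, so $g$ and $h$ commute.

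Two elements are *commensurable* if they have conjugate nonzero powers. A family of hyperbolic elements is *independent* if no two of its members are commensurable.

Put $L=100$ throughout. The notation $O(1)$ denotes a quantity bounded independently of the integer $N$.

**Lemma 1.** Let $(m_{s,i})$ be a finite independent family, with $1\le i\le L$ for each $s$, and let $h_s\in\Gamma$. Put
$$w_s=h_s\,m_{s,1}^N\cdots m_{s,L}^N,\qquad q_{s,i}=h_s\,m_{s,1}^N\cdots m_{s,i-1}^N,\qquad \sigma_s=[o,w_so].$$
For all large $N$ the following hold.

(i) The segment $\sigma_s$ contains disjoint segments $\beta_{s,1},\dots,\beta_{s,L}$, in this order, called *blocks*. The block $\beta_{s,i}$ lies in $q_{s,i}\operatorname{ax}(m_{s,i})$, and its endpoints are within $O(1)$ of $q_{s,i}o$ and $q_{s,i}m_{s,i}^No$. The rest of $\sigma_s$ has length $O(1)$. The element $w_s$ is hyperbolic, and its axis passes within $O(1)$ of $o$.

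(ii) If $\gamma\in\Gamma$ and $\gamma\sigma_{s'}$ contains two blocks of $\sigma_s$, then $s=s'$ and $\gamma=1$.

*Proof.* (i) For hyperbolic $m$, the segment $[o,m^No]$ consists of a segment of $\operatorname{ax}(m)$ of length $N\|m\|$ and two tails of fixed length. If $m$ and $m'$ have different axes, then $[o,m^{-N}o]$ and $[o,m'^No]$ overlap in length $O(1)$, by (T2). So tightening the broken geodesic through $o,q_{s,1}o,\dots,q_{s,L}o,w_so$ removes length $O(1)$ at each corner.

The same is true for the bi-infinite concatenation of its translates by powers of $w_s$, since the additional corners involve the axes of $m_{s,L}$ and $h_sm_{s,1}h_s^{-1}$. That concatenation tightens to the axis of $w_s$.

(ii) Suppose $\beta_{s,i}\subset\gamma\sigma_{s'}$. Then $\beta_{s,i}$ meets some $\gamma\beta_{s',i'}$ in length at least $N/L-O(1)$. By (T2), the axes carrying these two segments coincide. By (T1) and independence, $(s',i')=(s,i)$, so $\gamma$ stabilises $q_{s,i}\operatorname{ax}(m_{s,i})$. If $\gamma\neq1$, then $\gamma$ is commensurable with $m_{s,i}$. This cannot happen for two values of $i$. ∎

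**Lemma 2.** Let $V\le\Gamma$ be free of finite rank at least two, with a given basis, and suppose $V$ fixes no vertex of $T$. Then every nontrivial normal subgroup $K$ of $V$ contains an infinite family of full elements that is independent in $\Gamma$.

*Proof.* Vertex stabilisers in $V$ are proper free factors of $V$, so full elements are hyperbolic in $T$. Let $f$ be full. Since $K$ is not cyclic, some $u\in K$ does not commute with $f$. By (T1), $f$ and $f'=ufu^{-1}$ have different axes, both in $T$ and in the Cayley tree of $V$.

Put $g_j=f'^jf^{-j}$, which lies in $K$. As in the proof of Lemma 1(i), in either tree the axis of $g_j$ contains segments of both $\operatorname{ax}(f)$ and $\operatorname{ax}(f')$ whose lengths tend to infinity with $j$. So for large $j$, the element $g_j$ is full and its axis in $T$ differs from that of $f$.

Suppose infinitely many $g_j$ were commensurable with a single element $g$. Their axes would be axes of conjugates of $g$. By (T2), their overlaps with $\operatorname{ax}(f)$ would have length at most $\|f\|+\|g\|$, a contradiction. Hence the $g_j$ represent infinitely many commensurability classes. ∎

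Now let $H$ be any finitely generated torsion-free group, let $X$ be a finite set, and put $Q=H*F(X)$. Regard $Q$ as the free product of $H$ and the groups $\langle x\rangle$ for $x\in X$, and write $|q|$ for syllable length.

Let $T_Q$ be the tree whose vertices are the elements of $Q$ and the left cosets of the factors, each element being joined to the cosets containing it. Its edge stabilisers are trivial. With $o=1$ we have $d(o,qo)=2|q|$.

**Lemma 3.** In Lemma 1, take $\Gamma=Q$ and $T=T_Q$, and suppose that all the $m_{s,i}$ have the same translation length $\ell$. For all large $N$, the group $H$ embeds in the quotient of $Q$ by the normal closure of the $w_s$, and this quotient is hyperbolic relative to $H$.

*Proof.* Let $R$ be the set of weakly cyclically reduced conjugates of the $w_s^{\pm1}$. We check the condition $C'(1/10)$ of [LS, §V.9]. For $r\in R$, the segment $[o,ro]$ lies in $\operatorname{ax}(r)$, except possibly for its first and last edges. Hence $2|r|=100N\ell+O(1)$.

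Suppose that $r_1=bc_1$ and $r_2=bc_2$ are semi-reduced factorisations of elements of $R$, with $|b|\ge|r_1|/10$. For large $N$, the two axes share a segment $J$ of length $9.5N\ell$, along which $r_1$ and $r_2$ translate in the same direction. Write $r_1=\gamma_1w_s^{\pm1}\gamma_1^{-1}$ and $r_2=\gamma_2w_{s'}^{\pm1}\gamma_2^{-1}$.

The axis of $r_1$ is tiled by segments of length $\|w_s\|$, each contained in some $\gamma_1w_s^j\sigma_s$. The same holds for $r_2$. The two tilings cut $J$ into at most three parts. So some intersection
$$\gamma_1w_s^j\sigma_s\cap\gamma_2w_{s'}^{j'}\sigma_{s'}$$
has length at least $3.1N\ell$, and therefore contains two blocks of the first segment. By Lemma 1(ii), $s=s'$ and $\gamma_1w_s^j=\gamma_2w_s^{j'}$. Thus $r_1=r_2^{\pm1}$, and the directions give $r_1=r_2$. This proves $C'(1/10)$.

By Greendlinger's lemma for free products [LS, Theorem V.9.3], the normal form of each nontrivial element $q$ of the normal closure contains more than $7/10$ of an element of $R$. Hence the factors embed in the quotient. Applying that relator shortens $q$, so $q$ is a product of at most $|q|$ conjugates of the $w_s^{\pm1}$. This is a linear isoperimetric inequality relative to the factors. Finally, drop the cyclic factors from the peripheral structure. ∎

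## 3. Free factors under a long transvection

Let $Y$ be a basis of a finite rank free group $E$. Let $T_Y$ be the Cayley tree, with a $y$-edge from $g$ to $gy$ for each $g\in E$ and $y\in Y$. For a nontrivial finitely generated $P\le E$, let $T_Y(P)$ be the union of the axes of its nontrivial elements.

The quotient $P\backslash T_Y(P)$ is the core graph of $P$. Its vertices are cosets $Pg$. It is finite, has no vertex of valence one, and has fewer than $2\operatorname{rank}P$ *branch vertices*, meaning vertices of valence at least three. Define
$$\nu(P;Y,y)=\text{the number of $y$-edges of }P\backslash T_Y(P).$$
This number is unchanged by conjugating $P$, and by applying one automorphism to $P$, $Y$ and $y$.

Put $V=\langle Y\smallsetminus\{y\}\rangle$. Collapsing all edges of $T_Y$ other than the $y$-edges gives a tree with vertices $gV$ and, for each $g\in E$, an edge from $gV$ to $gyV$. The number $\nu(P;Y,y)$ counts the $P$-orbits of those edges of this tree that lie on axes of elements of $P$. Therefore:

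**(V)** The number $\nu(P;Y,y)$ is unchanged if we replace $Y\smallsetminus\{y\}$ by another basis of $V$ and replace $y$ by $yw$, where $w\in V$.

The next lemma is the key to full irreducibility. Its threshold for $N$ does not depend on $P$.

**Lemma 4.** Let $E=V*\langle z\rangle$, with $V$ free of finite rank at least two. Let $\mathcal B^-,\mathcal B^+$ be bases of $V$, and let $y^\pm\in\mathcal B^\pm$. Let $h\in V$, and let $m_1,\dots,m_L$ be pairwise non-commensurable filling elements of $V$. Put
$$w=h\,m_1^N\cdots m_L^N,\qquad Y^-=\mathcal B^-\cup\{z\},\qquad Y^+=\mathcal B^+\cup\{zw\}.$$
For all large $N$, every nontrivial proper free factor $P$ of $E$ satisfies
$$\nu(P;Y^-,y^-)+\nu(P;Y^+,y^+)\ \ge\ 3\,\nu(P;Y^-,z).$$

*Proof.* All bounds $O(1)$ in this proof are independent of both $N$ and $P$. Put $\nu=\nu(P;Y^-,z)$. We may assume $\nu>0$.

For $\varepsilon\in\{-,+\}$, let $\Lambda^\varepsilon$ be the core graph of $P$ for the basis $Y^\varepsilon$, and write $[\cdot,\cdot]^\varepsilon$ for geodesics in the Cayley tree of $(V,\mathcal B^\varepsilon)$. Write $m_i=u_{i,\varepsilon}\,\mu_{i,\varepsilon}\,u_{i,\varepsilon}^{-1}$ as a reduced word in $\mathcal B^\varepsilon$, with $\mu_{i,\varepsilon}$ cyclically reduced. Put $q_i=hm_1^N\cdots m_{i-1}^N$.

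*Step 1: no conjugate of $P$ contains a nonzero power of any $m_i$.* Suppose a conjugate $P'$ does. Then $P'\cap V$ is a free factor of $V$ containing $m_i$, so $V\le P'$. Since $P'$ is a proper free factor of $E$, it follows that $P'=V$. This gives $\nu=0$, a contradiction.

*Step 2: each $z$-edge produces many long periodic paths.* Lift each $z$-edge of $\Lambda^-$ to $T_{Y^-}(P)$, and take the terminal vertex of the lift. This gives a set $\Omega\subset E$ of $\nu$ elements, lying in distinct cosets $Pp$.

We claim that there is a constant $j_0$ with the following property. For each $p\in\Omega$ and all but at most three indices $i$, there is a sign $\varepsilon$ such that
$$\Lambda^\varepsilon\text{ contains the path reading }\mu_{i,\varepsilon}^{\,N-2j_0}\text{ from the vertex }Pp\,q_i\,u_{i,\varepsilon}\,\mu_{i,\varepsilon}^{\,j_0}.\tag{1}$$

The $z$-edge ending at $p$ lies on the axis of some $g\in P$. Follow this axis across that edge. It enters the coset $pV$ at $p$, and leaves it along another $z$-edge at some vertex $pv$. So $T_{Y^-}(P)$ contains $p[1,v]^-$.

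The axis of $g$ in $T_{Y^+}$ crosses the same edges of the collapsed tree. It therefore enters $pV$ at $pw$ and leaves at $pv'$, where:

- $v'=v$, if the second $z$-edge is crossed forwards;
- $v'=vw$, if it is crossed backwards. In this case $v\ne1$, because an axis does not backtrack.

So $T_{Y^+}(P)$ contains $p[v',w]^+$.

Apply Lemma 1 to $\sigma=[1,w]^-$. The segment $[1,v]^-$ meets $\sigma$ in an initial segment, and $[v',w]^-$ meets it in a terminal segment. Any part of $\sigma$ between these two lies in $[v,v']^-$, which is either a point or a translate $v\sigma$ with $v\ne1$. By Lemma 1(ii), this middle part contains at most one block. Hence all but at most three blocks lie in $[1,v]^-$ or in $[v',w]^-$.

If the $i$th block lies in $[1,v]^-$, that geodesic passes within $O(1)$ of $q_i$ and of $q_im_i^N$; take $\varepsilon=-$. If it lies in $[v',w]^-$, take $\varepsilon=+$. The identity of $V$ is a quasi-isometry between its two Cayley trees, so by stability of quasi-geodesics $[v',w]^+$ also passes within $O(1)$ of $q_i$ and of $q_im_i^N$. In either case the relevant geodesic contains $[q_i,q_im_i^N]^\varepsilon$, apart from length $O(1)$ at each end. This proves the claim.

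*Step 3: marked edges.* Fix $D\ge\max_{i,\varepsilon}|\mu_{i,\varepsilon}|$. Call a $y^\varepsilon$-edge of $\Lambda^\varepsilon$ *$i$-marked* if it is the middle edge of a path of length $2D+1$ that meets no branch vertex and reads a subword of a power of $\mu_{i,\varepsilon}$.

A reduced path of length $2D+1$ that meets no branch vertex is determined, up to reversal, by its middle edge. So by (T1) and (T2), no edge is marked for two different indices $i$.

*Step 4: counting.* Fix $i$ and $\varepsilon$, and write $\mu=\mu_{i,\varepsilon}$ and $M=N-2j_0$. Let $\Omega_{i,\varepsilon}$ be the set of $p\in\Omega$ for which (1) holds.

Since $m_i$ is filling, $\mu$ contains $y^\varepsilon$ or its inverse. Fix one occurrence. For $p\in\Omega_{i,\varepsilon}$ and $1\le j\le M$, let $f(p,j)$ be the edge of the path (1) that reads this occurrence in the $j$th copy of $\mu$.

For fixed $j$, distinct elements $p$ give distinct edges $f(p,j)$, because right multiplication permutes the cosets $P\backslash E$. So each edge equals $f(p,j)$ for at most $M$ pairs $(p,j)$.

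By Step 1, a path reading $\mu^M$ cannot visit the same vertex at two times congruent mod $|\mu|$. So it visits each vertex at most $|\mu|$ times, and it visits branch vertices at most $2|\mu|\operatorname{rank}E$ times in total. Hence, for each $p$, the edge $f(p,j)$ is $i$-marked for all but $O(1)$ values of $j$. For large $N$ this is at least $M/2$ values. It follows that $\Lambda^\varepsilon$ has at least $|\Omega_{i,\varepsilon}|/2$ edges that are $i$-marked.

Summing over $i$ and $\varepsilon$, and using Steps 2 and 3, we obtain
$$\nu(P;Y^-,y^-)+\nu(P;Y^+,y^+)\ \ge\ \tfrac12\sum_{i,\varepsilon}|\Omega_{i,\varepsilon}|\ \ge\ \tfrac12(L-3)\,\nu\ \ge\ 3\nu.\qquad∎$$

We will deduce property (b) from the following observation.

**Lemma 5.** Let $\Phi$ be an extension of $\varphi$, and let $P$ be a $\Phi$-periodic free factor of $E$. Suppose that $\Phi^j(g)$ is conjugate into $A$ for all $g\in P$ and all $j\ge0$. Then $P$ is conjugate to a $\varphi$-periodic free factor of $F$ contained in $A$.

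*Proof.* The group $E$ acts on a tree whose vertex stabilisers are the conjugates of $A$. A finitely generated group of elliptic elements fixes a vertex [Se, §I.6.5]. So each $\Phi^j(P)$ is conjugate to some $P_j\le A$.

In $E$, the subgroup $\varphi(P_j)$ is conjugate to $P_{j+1}$, and $P_p$ is conjugate into $P_0$ for some $p\geq1$. Since $F$ is malnormal in $E$, all the conjugating elements lie in $F$. Finally, $P_0$ is a free factor of $E$ contained in $F$, so it is a free factor of $F$. ∎

## 4. Proof of Theorem A(1)

Fix a basis $\mathcal A$ of $A$, and extend it by $B=(b_1,\dots,b_k)$ to a basis of $F$. Put $E=F*\langle c\rangle$ and $Z=B\cup\{c\}$. Regard $E$ as a subgroup of $Q=H*\langle c\rangle$. It fixes no vertex of $T_Q$.

Let $\pi\colon Q\to H$ be the retraction with $\pi(c)=t$. If $A\ne1$, put $K=E\cap\ker\pi$. This subgroup is nontrivial, as it contains $cac^{-1}\varphi(a)^{-1}$ for all $a\in A$. If $A=1$, put $K=E$.

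By Lemma 2, choose full elements $m_{z,i}\in K$, for $z\in Z$ and $1\le i\le L$, that are independent in $Q$. After passing to powers, they have equal translation lengths in $T_Q$. For large $N$, define $\Phi|_A=\varphi$ and
$$\Phi(z)=czc^{-1}\,m_{z,1}^N\cdots m_{z,L}^N\qquad(z\in Z).$$

**Property (a) and the retraction.** The group $G$ is the quotient of $Q$ by the relators $tz^{-1}t^{-1}\Phi(z)$ for $z\in Z$. So Lemma 3 gives (a). If $A\ne1$, then $\pi$ kills these relators and induces a retraction $G\to H$.

**Injectivity of $\Phi$.** Apply Lemma 1(i) in the Cayley tree of $E$. As $N\to\infty$, the reduced words $\Phi(z)^{\pm1}$ converge to $2(k+1)$ eventually periodic infinite words. Each contains $c^{\pm1}$, by fullness. No two have a common tail, by independence.

Read these infinite words from the base vertex of the Schreier graph of $\varphi(A)\le E$. That graph consists of the based core $\Delta$, which has no $c$-edge, with trees attached. So the resulting rays leave $\Delta$ and are eventually disjoint. For some fixed $R$, the union $\Delta'$ of $\Delta$ with their initial segments of length $R$ has the ends of these segments as distinct leaves, and it deformation retracts to $\Delta$.

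For large $N$ and each $z\in Z$, join the two leaves belonging to $z$ by a new arc. Label this arc by $\Phi(z)$ with its first and last $R$ letters removed. The resulting graph $\Theta$ immerses in the rose for $E$. Its fundamental group is the free product of $\varphi(A)$ and the free group on the loops $\Phi(z)$. Hence $\Phi$ is injective.

**Property (b).** If $g\in E$ is not conjugate into $A$, then the immersed cycle in $\Theta$ representing $\Phi(g)$ crosses a new arc. That arc contains a high power of the cyclic reduction of a full element, so $\Phi(g)$ is full. We conclude:

> If $\Phi(g)$ lies in a proper free factor of $E$, then $g$ is conjugate into $A$.

Now let $P$ be a periodic proper free factor and let $g\in P$. Then $\Phi^j(g)$ lies in a proper free factor for arbitrarily large $j$. Since $A$ is itself a proper free factor, downward induction shows that every $\Phi^j(g)$ with $j\geq 0$ is conjugate into $A$. Lemma 5 gives (b). ∎

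## 5. Proof of Theorem A(2) and A(3)

Keep the notation $\mathcal A$ and $B$. Extend $\varphi(\mathcal A)$ by $B'=(b'_1,\dots,b'_k)$ to a second basis of $F$. Let $e\ge1$ and $E=F*F(c_1,\dots,c_e)$. Put $d=e+k\ge2$ and
$$(z_1,\dots,z_d)=(c_1,\dots,c_e,b_1,\dots,b_k),\qquad (z'_1,\dots,z'_d)=(c_1,\dots,c_e,b'_1,\dots,b'_k).$$
Then $Y'=\varphi(\mathcal A)\cup\{z'_1,\dots,z'_d\}$ is a basis of $E$.

### 5.1 The automorphism

Let $U=A*F(u_1,\dots,u_{d-1})$, a free group of rank $n+e-1\ge2$. Given $W_1,\dots,W_{2d}\in U$, define elements of $E$ recursively by
$$z_{s+d}=z_s\,W_s(z_{s+1},\dots,z_{s+d-1})\qquad(1\le s\le 2d).$$
Here we substitute $z_{s+j}$ for $u_j$ and leave $A$ fixed. By induction, each set
$$Y_s=\mathcal A\cup\{z_s,\dots,z_{s+d-1}\}\qquad(1\le s\le 2d+1)$$
is a basis of $E$. Define $\Phi$ by
$$\Phi|_A=\varphi,\qquad \Phi(z_{2d+j})=z'_j\quad(1\le j\le d).$$
It carries the basis $Y_{2d+1}$ to the basis $Y'$, so it is an automorphism extending $\varphi$.

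Suppose that elements $h_s\in U$ and nontrivial normal subgroups $K_s\trianglelefteq U$ are given, for $1\le s\le2d$. We will choose $W_s\in h_sK_s$ so that $\Phi$ is conservative. Part (2) is the case $e=1$, $h_s=1$, $K_s=U$. The additional freedom is used for part (3).

For a nontrivial proper free factor $P$ of $E$, put
$$\nu_0(P)=\nu(P;Y',z'_d),\qquad \nu_s(P)=\nu(P;Y_s,z_s)\quad(1\le s\le 2d+1).$$
By (V),
$$\nu_s(P)=\nu(P;Y_{s+1},z_{s+d})\quad(1\le s\le2d),\qquad \nu_1(P)=\nu(P;Y',c_1).\tag{2}$$
Since $\Phi$ carries $Y_{2d+1}$, $z_{3d}$, $z_{2d+1}$ to $Y'$, $z'_d$, $c_1$ respectively, we get
$$\nu_{2d}(P)=\nu_0(\Phi P),\qquad \nu_{2d+1}(P)=\nu_1(\Phi P).\tag{3}$$
We will arrange that, for every such $P$,
$$\nu_{s-1}(P)+\nu_{s+1}(P)\ge3\nu_s(P)\qquad(1\le s\le 2d).\tag{4}$$

### 5.2 The first word

Apply Lemma 2 to $U$ acting on its Cayley tree, and choose independent full elements $m_{1,1},\dots,m_{1,L}\in K_1$. Put
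$$W_1=h_1m_{1,1}^{N_1}\cdots m_{1,L}^{N_1}.$$
Apply Lemma 4 with $V=F*F(c_2,\dots,c_e)$, $z=c_1$, and
$$(Y^-,y^-)=(Y',z'_d),\qquad (Y^+,y^+)=(Y_2,z_2).$$
By (2), it gives (4) for $s=1$ once $N_1$ is large. Fix such an $N_1$. The element $z_{d+1}\in E$ is now fixed.

### 5.3 A presentation over $H$

Introduce new letters $x_{d+2},\dots,x_{2d}$ and put
$$Q=H*F(c_1,\dots,c_e,x_{d+2},\dots,x_{2d}).$$
This group contains $E$. Complete the new letters to a list $x_1,\dots,x_{3d}$ of elements of $Q$ by setting
$$x_j=z_j\quad(1\le j\le d+1),\qquad x_{2d+j}=t^{-1}z'_jt\quad(1\le j\le d).$$
For $2\le s\le 2d$, let $\iota_s\colon U\to Q$ be the identity on $A$ and send $u_j$ to $x_{s+j}$. These maps do not depend on $W_2,\dots,W_{2d}$.

Whatever those words are, we have
$$G=Q\big/\big\langle\!\big\langle\, x_{s+d}^{-1}\,x_s\,\iota_s(W_s)\ :\ 2\le s\le 2d\,\big\rangle\!\big\rangle.\tag{5}$$
Indeed, the relators with $s\le d$ successively eliminate the new letters, by $x_{s+d}=z_{s+d}$. The remaining relators then successively say that $t^{-1}z'_jt=z_{2d+j}$ for $j=1,\dots,d$. Together with the relations of $H$, these are the mapping torus relations for the basis $Y_{2d+1}$.

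**Claim.** For $2\le s\le2d$, the map $\iota_s$ is injective and its image fixes no vertex of $T_Q$.

*Proof.* The set $\mathcal A\cup\{x_2,\dots,x_{d+1}\}=Y_2$ is a basis of $E$. The set $\mathcal A\cup\{x_{2d+1},\dots,x_{3d}\}=t^{-1}Y't$ is a basis of $t^{-1}Et$. Both groups lie in $H*F(c_1,\dots,c_e)$. So each set, together with the new letters, freely generates a subgroup of $Q$. The map $\iota_s$ takes the basis of $U$ injectively into the first enlarged set if $s\le d$, and into the second if $s>d$. Hence it is injective.

The image is not cyclic. If it fixed a vertex, it would be conjugate into $H$, and so would have trivial image in $Q/\langle\!\langle H\rangle\!\rangle$. But for $s\le d$ it contains $x_{d+1}$, and for $s>d$ it contains $x_{s+1}$, which is a new letter or $t^{-1}c_1t$. All of these have nontrivial image in that quotient. ∎

### 5.4 The remaining words

By the Claim and Lemma 2, we can choose full elements $m_{s,i}\in K_s$, for $2\le s\le 2d$ and $1\le i\le L$, such that the whole family $\iota_s(m_{s,i})$ is independent in $Q$. Indeed, each choice has to avoid only finitely many commensurability classes. After passing to powers, these images have equal translation lengths. Put
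$$W_s=h_s\,m_{s,1}^N\cdots m_{s,L}^N\qquad(2\le s\le2d).$$
For large $N$, Lemma 3 applies to the presentation (5). This proves (a).

For $s\geq2$, identify $E$ with $U*\langle z\rangle$ by means of the basis $Y_s$, with $z=z_s$ and $u_j=z_{s+j}$. The elements $m_{s,1},\dots,m_{s,L}$ are filling and pairwise non-commensurable in $U$. Apply Lemma 4 with
$$(Y^-,y^-)=(Y_s,z_{s+d-1}),\qquad (Y^+,y^+)=(Y_{s+1},z_{s+1}).$$
The identification depends on $N$, but the data of Lemma 4 in $U*\langle z\rangle$ do not, and its conclusion covers all proper free factors. By (2), we obtain (4) for all large $N$.

### 5.5 Property (b)

Let $P$ be a periodic proper free factor. Since $\Phi$ is an automorphism, $\Phi^p(P)$ is conjugate to $P$ for some $p\ge1$. Put
$$S_s=\sum_{j=0}^{p-1}\nu_s(\Phi^jP).$$
By (3), $S_0=S_{2d}$ and $S_{2d+1}=S_1$. Summing (4) over $s$ and over the orbit of $P$ gives
$$2\sum_{s=1}^{2d}S_s\ \ge\ 3\sum_{s=1}^{2d}S_s .$$
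Therefore $\nu_s(\Phi^jP)=0$ for all $s$ and $j$.

Take $1\ne g\in\Phi^j(P)$ and consider its cyclic reduction in the basis $Y_1$. This word does not involve $z_1$, because $\nu_1(\Phi^jP)=0$. So it is also the cyclic reduction in $Y_2$, and then it does not involve $z_2$, because $\nu_2(\Phi^jP)=0$. Continuing in this way, it involves none of $z_1,\dots,z_d$. Thus $g$ is conjugate into $A$, and Lemma 5 gives (b). This proves Theorem A(2).

### 5.6 The retraction

Take $e=k+1$, so that $d=2k+1$ and $U$ has rank $n+k$. Put $B''=t^{-1}B't$, and define a list of elements of $H$ by
$$(\tau_1,\dots,\tau_{3d})=(t,B',B,\ \ t,B'',B'',\ \ t,B'',B'').$$
For $1\le s\le2d$, let $\pi_s\colon U\to H$ be the identity on $A$ and send $u_j$ to $\tau_{s+j}$. We check that $\pi_s$ has nontrivial kernel and that its image contains $\tau_s^{-1}\tau_{s+d}$.

If $s=1$ or $s=d+1$, then $\tau_s^{-1}\tau_{s+d}=1$. The image of $\pi_s$ is $F$ or $t^{-1}Ft$. This has rank $n<n+k$, so the kernel is nontrivial.

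For every other $s$, the list $\tau_{s+1},\dots,\tau_{s+d-1}$ contains $t$, and it contains all entries of $B$ or all entries of $B''$. Since $H=\langle A,t,B\rangle=\langle A,t,B''\rangle$, the map $\pi_s$ is onto. It is not injective, because $H$ is not free of rank $n+k$:

- If $k\ge2$, then $H$ is generated by $n+1<n+k$ elements.
- If $k=1$, then $A\ne1$, so $H$ is a proper quotient of the Hopfian group $F_{n+1}$.

Now run the construction with $K_s=\ker\pi_s$, and with $h_s$ chosen so that $\pi_s(h_s)=\tau_s^{-1}\tau_{s+d}$. Then $\pi_s(W_s)=\tau_s^{-1}\tau_{s+d}$ for every $s$.

Define a retraction $\pi\colon Q\to H$ by $\pi(c_j)=\tau_j$ for $1\le j\le e$, and $\pi(x_j)=\tau_j$ for $d+2\le j\le 2d$. Then $\pi(x_j)=\tau_j$ for all $1\leq j\le 3d$. For $j=d+1$ this follows from $\pi_1(W_1)=1$, and for the other $j$ it follows from the definitions.

Hence $\pi\iota_s=\pi_s$, so $\pi$ kills every relator in (5). It induces a retraction $G\to H$. This proves Theorem A(3). ∎

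## 6. Consequences and sharpness

**The last assertion of Theorem A.** Let $\varphi$ be fully irreducible. By (b), every conservative extension $\Phi$ is fully irreducible.

Suppose that $\Phi$ is also an automorphism, and that some $1\ne g\in E$ has a periodic conjugacy class. Then $g$ commutes with an element $\tau\in G$ of nonzero $t$-exponent sum, and $\langle g,\tau\rangle\cong\mathbb Z^2$. Conjugation in $G$ preserves $E$ and preserves periodicity of conjugacy classes. So by (a) we may assume $g,\tau\in H$.

In the Bass–Serre tree of $H$, elliptic elements have $t$-exponent sum zero. So $\tau$ is hyperbolic, and $g$ acts on its axis by a translation. Some $g^i\tau^j$ with $i\ne0$ therefore fixes that axis pointwise. The exponent sum forces $j=0$. Thus $g^i$ is conjugate in $H$ to an element $a\in A$.

The element $a$ is nontrivial and has a $\Phi$-periodic conjugacy class. The smallest free factor of $E$ containing it is then proper and periodic, a contradiction. So $\Phi$ is atoroidal. ∎

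**Proof of Theorem B.** If $\mathbb F$ has finite rank, take $\Phi=\psi$. Otherwise we use Linton's structure theorem [L1, Theorem 1.1]. It says that finite generation of the mapping torus gives a decomposition
$$\mathbb F=D*\big(\ast_{i\in\mathbb Z}\,C_i\big),\qquad C_i=\psi^i(C_0),$$
with $D$ and $C_0$ finitely generated. Here $C_0\ne1$. Choose $m\ge1$ so that $\psi(D)$ lies in
$$F=D*C_{-m}*\cdots*C_m .$$
Put $A=D*C_{-m}*\cdots*C_{m-1}$ and $\varphi=\psi|_A$. Then $\varphi(A)$ is a free factor of $\mathbb F$ contained in $F$, so it is a free factor of $F$.

Eliminating the generators of the $C_i$ with $|i|>m$ from the mapping torus presentation shows that $\mathbb F\rtimes_\psi\mathbb Z=H$. A $\varphi$-periodic free factor of $F$ would be a finitely generated $\psi$-periodic proper free factor of $\mathbb F$. So $\varphi$ is fully irreducible.

Theorem A(3) now provides a fully irreducible atoroidal $\Phi\in\operatorname{Aut}(E)$, with $H$ a peripheral subgroup and a retract of $G=E\rtimes_\Phi\mathbb Z$. The embedding $H\to G$ fixes $t$ and preserves $t$-exponent sums. It therefore restricts to an embedding $\iota\colon\mathbb F\to E$ with $\Phi\iota=\iota\psi$.

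Mapping tori of atoroidal automorphisms are hyperbolic [Br]. The peripheral subgroup $H$ is malnormal and undistorted, and hence quasiconvex. ∎

**Proof of Corollary C.** We need only prove the "if" direction. By [L2, Corollary 1.2], if a non-cyclic group $\mathbb F\rtimes_\psi\mathbb Z$ is hyperbolic and locally quasiconvex, then $\mathbb F$ has infinite rank and $\psi$ is fully irreducible. Apply Theorem B. The image has infinite index because its intersection with $E$ has infinite rank. ∎

**Proof of Theorem D.** The multiple HNN extension $H$ is finitely generated and torsion-free, and it contains $F$. For each $\lambda$, use the construction of §§5.1–5.5 with $e=1$ if $\varphi_\lambda(A_\lambda)$ is a free factor. Otherwise use the construction of Section 4 with $K=E$. In each case use the stable letter $t_\lambda$ and one common new generator $c$. Use disjoint sets of auxiliary letters for different $\lambda$.

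Let $Q$ be the free product of $H$, $\langle c\rangle$ and the free group on all the auxiliary letters. Fix the first word of each automorphism as in §5.2. The Claim in §5.3 holds in this $Q$, with the same proof. By Lemma 2, we can choose all the remaining elements $m$, for all $\lambda$ together, so that they form one independent family in $Q$ with a common translation length.

The group $G$ is the quotient of $Q$ by the union of the relators from the individual constructions. For a single large $N$, Lemma 3 gives the embedding and relative hyperbolicity. The proofs that $\Phi_\lambda$ is injective, or bijective, and that it satisfies (b) concern one $\lambda$ at a time and are unchanged. ∎

**Proposition 6.** Let $\Phi$ be an extension of $\varphi$ with $e$ new generators that satisfies (a). Then $e\ge1$. If $A=1$ and $H$ is a retract of $G$, then $e\ge2$. If in addition $\Phi$ is an automorphism, then $e\ge3$.

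*Proof.* If $e=0$, then $tb_1t^{-1}$ lies in $F$ in the group $G$. By Britton's lemma it does not lie in $F$ in the group $H$. This contradicts (a).

Now let $A=1$, so that $H=F*\langle t\rangle$ is free of rank $n+1$. Let $r\colon G\to H$ be a retraction, and suppose $e\le2$. The subgroup $r(E)$ is finitely generated, contains $F$, and is conjugated into itself by $t$. A finitely generated subgroup of a free group is not conjugate to a proper subgroup of itself. So $r(E)$ is normal in $H$, and hence has finite index $j$. Its rank is $jn+1\le n+2$, which forces $j=1$.

If $e=1$, then $r|_E$ is an isomorphism onto $H$. Choose $u\in E$ with $r(u)=t$. Then $\Phi$ is conjugation by $u$, so $u^{-1}t$ is a nontrivial central element of $G$ lying in $\ker r$. This contradicts malnormality of $H$.

If $e=2$, then $\ker(r|_E)$ is the normal closure of one basis element $v$ [LS, Proposition I.2.12]. If $\Phi$ is an automorphism, it preserves this kernel. By Magnus's theorem, elements of a free group with the same normal closure are conjugate up to inversion [LS, Proposition II.5.8]. So $\Phi^2(v)$ is conjugate to $v$, and $v$ lies in a $\mathbb Z^2$ subgroup of $G$. By (a), $v$ is conjugate into $H$. This contradicts $r(v)=1$. ∎
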